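\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}

\newcommand{\w}{\omega}
\newcommand{\Cantor}{{2^\w}}
\newcommand{\Sq}{{2^\w\times 2^\w}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\sset}[2]{\{\,#1 : #2\,\}}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\dist}{dist}

\title[Small Hurewicz and Menger sets in one step]{A one-step construction of small Hurewicz and Menger sets with large continuous images}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 54D20; Secondary: 03E17}
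\keywords{Hurewicz, Menger, totally imperfect, $\lambda'$-set, perfectly meager in the transitive sense}

\begin{document}

\begin{abstract}
Szewczak, Weiss and Zdomskyy proved that if $\cov(\cN)=\fb=\fc$, then some totally imperfect Hurewicz $\lambda'$-set maps continuously onto the Cantor space and has a copy which is not perfectly meager in the transitive sense.
We give a short, self-contained proof.
The set is obtained by picking one point from each member of a list of Borel sets, and no choice depends on another.
With category in place of measure, the same choice gives their theorem on Menger sets.
\end{abstract}

\maketitle

\section{Introduction}

We work with subspaces of the Cantor space $\Cantor$ and of its square.
A set $X$ is \emph{Hurewicz} if, given open covers $\cU_0,\cU_1,\dotsc$ of $X$, one can select finite families $\cF_n\sub\cU_n$ so that every point of $X$ lies in $\bigcup\cF_n$ for all but finitely many $n$.
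Asking only that every point lie in some $\bigcup\cF_n$, we get the definition of a \emph{Menger} set.
Thus
\[
\sigma\text{-compact}\longrightarrow\text{Hurewicz}\longrightarrow\text{Menger}.
\]
By a \emph{perfect} set we mean a homeomorphic copy of $\Cantor$, and sets with no perfect subsets are called \emph{totally imperfect}.
As usual, $\fc=|\Cantor|$, and $\fb$ and $\fd$ are the least sizes of an unbounded and of a dominating subset of $\w^\w$, ordered by eventual domination.

Write $\oplus$ for coordinatewise addition modulo $2$.
A set $X\sub\Cantor$ is \emph{perfectly meager in the transitive sense}, or PMT~\cite{nsw}, if to every perfect set $P\sub\Cantor$ there corresponds a $\sigma$-compact set $F\supseteq X$ which is relatively meager in every translate $t\oplus P$.
Nowik~\cite{nowik} showed that a Hurewicz subset of $\Cantor$ is PMT provided that $\Cantor$ is not its continuous image.
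This led to the next question, recorded in~\cite{swz}.

\begin{prob}[Nowik, Tsaban]
Must a totally imperfect Hurewicz subset of $\Cantor$ be PMT?
\end{prob}

Szewczak, Weiss and Zdomskyy~\cite{swz} showed that ZFC does not decide it.
Their consistent counterexample is Theorem~\ref{thm:main} below, and they report that similar constructions appear in earlier notes of Pol.
Their proof is a transfinite recursion which builds the points of the set together with $\sigma$-compact sets having large sections.
It needs a uniform approximation of $G_\delta$-sets in measure, and a separate chain of lemmas for the failure of PMT.

The simplest earlier proof known to us is due to Marciszewski, Pol and Zakrzewski~\cite[Theorem~4.1, Lemma~4.2]{mpz}, who obtain a more general result.
They start with a generalized Sierpi\'nski set, which in the present setting has to be constructed first.
They restrict it to a suitable compact set and split it into $\fc$ pieces, each of full outer measure there.
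On these pieces they define a diagonal function in the manner of Hilgers~\cite{hil}.
Finally, they use the measurability of analytic sets to show that every Borel set containing the graph contains many lines.

We show that all of these steps can be omitted.
It suffices to pick one point from each Borel subset of the square whose second projection is a Borel set of positive measure, keeping the $\alpha$-th point out of the first $\alpha$ null horizontal strips.
There is no recursion, no auxiliary set, no partition and no diagonal function, and only Borel sets are measured.
The only outside facts used for Theorem~\ref{thm:main} are the regularity of the measure, the zero-one law and the Baire category theorem.

This way of picking points is the classical one for Luzin and Sierpi\'nski sets~\cite{sier}.
Our contribution is the observation that, applied to strips in the square, it already produces the required set.
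The verification follows~\cite{mpz}: we cover the set by a $\sigma$-compact strip and a small remainder, and we refute PMT by exhibiting a line.
The first of these ideas comes from the proof that Sierpi\'nski sets are Hurewicz~\cite{fm,coc2}.

\section{Hurewicz sets}

Let $\pi$ and $\rho$ be the projections of $\Sq$ onto the first and the second coordinate.
We use the standard product measure on $\Cantor$, and $\cov(\cN)$ denotes the least number of null sets needed to cover $\Cantor$.
A set $X\sub\Sq$ is a \emph{$\lambda'$-set} if every countable set $A\sub\Sq$ is a relative $G_\delta$-subset of $X\cup A$.

\begin{thm}[{\cite[Theorem~2.1]{swz}}]\label{thm:main}
If $\cov(\cN)=\fb=\fc$, then there is a set $X\sub\Sq$ such that
\begin{enumerate}
\item $X$ is Hurewicz,
\item $X$ is a $\lambda'$-set,
\item $X$ is totally imperfect,
\item $\pi[X]=\Cantor$,
\item some homeomorphic copy of $X$ in $\Cantor$ is not PMT.
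\end{enumerate}
\end{thm}

The proof rests on two lemmas, one for each half of the assumption.
Let $\Fin$ be the countable set of eventually zero sequences in $\Cantor$.

\begin{lem}\label{lem:choice}
If $\cov(\cN)=\fc$, then there is a set $X\sub\Sq$ such that
\begin{enumerate}
\item[(a)] $X$ meets every Borel set $B$ for which $\rho[B]$ is a Borel set of positive measure,
\item[(b)] $|X\cap(\Cantor\times N)|<\fc$ for every null set $N\sub\Cantor$.
\end{enumerate}
\end{lem}

\begin{proof}
Fewer than $\fc$ null sets cannot cover a Borel set $A$ of positive measure.
Otherwise their translates by elements of $\Fin$ would cover $A\oplus\Fin$, which has measure $1$ by the zero-one law, and we would have $\cov(\cN)<\fc$.

List the sets $B$ from (a) as $\sset{B_\alpha}{\alpha<\fc}$, and the null Borel subsets of $\Cantor$ as $\sset{N_\alpha}{\alpha<\fc}$.
For each $\alpha<\fc$, the previous paragraph allows us to pick a point
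\[
p_\alpha\in B_\alpha\quad\text{with}\quad\rho(p_\alpha)\notin\bigcup_{\beta\le\alpha}N_\beta .
\]
The set $X:=\sset{p_\alpha}{\alpha<\fc}$ satisfies (a).
A null set $N$ is contained in some $N_\beta$, and then $X\cap(\Cantor\times N)\sub\sset{p_\alpha}{\alpha<\beta}$.
This gives (b).
\end{proof}

\begin{lem}\label{lem:sep}
Suppose that $X\sub\Sq$ and $|X\cap(\Cantor\times N)|<\fb$ for every null set $N$.
If $E\sub\Sq$ is $\sigma$-compact and $\rho[E]$ is null, then $X\sm E$ is contained in a $\sigma$-compact set disjoint from $E$.
\end{lem}

\begin{proof}
Take a null $G_\delta$-set $N\supseteq\rho[E]$.
The $\sigma$-compact set $\Cantor\times(\Cantor\sm N)$ misses $E$, and it covers $X\sm E$ except for a set $Y\sub X\sm E$ with $|Y|<\fb$.

We cover $Y$ by the usual domination argument.
Write $E$ as the union of compact sets $K_0\sub K_1\sub\dotsb$, and fix a compatible metric, with $\dist(p,\emptyset)=\infty$.
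For $p\in Y$, choose $f_p\in\w^\w$ with $\dist(p,K_n)\ge 2^{-f_p(n)}$ for all $n$.
Some $g\in\w^\w$ eventually dominates every $f_p$.
Then the compact sets
\[
\sset{p\in\Sq}{\dist(p,K_n)\ge 2^{-g(n)}\text{ for all }n\ge m},\qquad m\in\w,
\]
cover $Y$ and miss $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $X$ from Lemma~\ref{lem:choice}.
Since $\fb=\fc$, Lemma~\ref{lem:sep} applies to it.

(1) Let $\cU_0,\cU_1,\dotsc$ be covers of $X$ by open subsets of $\Sq$, and let $E$ be the complement of $\bigcap_n\bigcup\cU_n$.
Both $E$ and $\rho[E]$ are $\sigma$-compact, and $E$ misses $X$, so $\rho[E]$ is null by (a).
By Lemma~\ref{lem:sep}, $X$ is covered by compact sets $L_0\sub L_1\sub\dotsb$ disjoint from $E$.
Choose finite families $\cF_n\sub\cU_n$ with $L_n\sub\bigcup\cF_n$.
Every point of $X$ lies in $\bigcup\cF_n$ for all but finitely many $n$.

(2) For a countable set $A$, Lemma~\ref{lem:sep} with $E=A$ gives a $\sigma$-compact set $F$ with $A=(X\cup A)\sm F$.

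(3) If $P\sub X$ were perfect, then by (2) a countable dense subset of $P$ would be a $G_\delta$-set in $P$, contradicting the Baire category theorem.

(4) By (a), the set $X$ meets every vertical line $\{x\}\times\Cantor$.

(5) The map $h(x,y):=(x(0),y(0),x(1),y(1),\dotsc)$ is a homeomorphism and a group isomorphism of $\Sq$ onto $\Cantor$.
Let $P:=h[\Cantor\times\{0\}]$, and let $F$ be any $\sigma$-compact set containing $h[X]$.
The Borel set $B:=h^{-1}[\Cantor\sm F]$ misses $X$, so by (a) there is $y\in\Cantor\sm\rho[B]$.
Then
\[
h(0,y)\oplus P=h[\Cantor\times\{y\}]\sub F.
\]
Thus $F$ contains a whole translate of the perfect set $P$, and $h[X]$ is not PMT.
\end{proof}

\section{Menger sets}

Let $\cov(\cM)$ be the least number of meager sets needed to cover $\Cantor$.
We use two standard facts: $\cov(\cM)\le\fd$~\cite{blass}, and every set of size less than $\fd$ is Menger~\cite{coc2}.
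According to~\cite{swz}, Pol observed that the next theorem can also be derived from earlier literature.

\begin{thm}[{\cite[Theorem~3.1]{swz}}]
If $\cov(\cM)=\fc$, then there is a totally imperfect Menger set $X\sub\Sq$ with $\pi[X]=\Cantor$.
\end{thm}

\begin{proof}
A nonmeager Borel set $A\sub\Cantor$ is comeager in some basic clopen set, so $A\oplus\Fin$ is comeager.
Hence the proof of Lemma~\ref{lem:choice}, with meager sets in place of null sets, gives a set $X$ such that
\begin{enumerate}
\item[(a$'$)] $X$ meets every Borel set $B$ for which $\rho[B]$ is a nonmeager Borel set,
\item[(b$'$)] $|X\cap(\Cantor\times M)|<\fc$ for every meager set $M\sub\Cantor$.
\end{enumerate}
As before, $\pi[X]=\Cantor$.
If $P\sub\Sq$ is perfect, then the compact set $\rho[P]$ is countable or contains a nowhere dense perfect set.
Either way, $|P\cap(\Cantor\times M)|=\fc$ for some meager set $M$, and so $P\not\sub X$ by (b$'$).

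Let $\cU_0,\cU_1,\dotsc$ be covers of $X$ by open subsets of $\Sq$, and let $E$ be the complement of $\bigcap_n\bigcup\cU_n$.
By (a$'$), the $\sigma$-compact set $\rho[E]$ is meager, so it misses a dense set $\sset{d_n}{n\in\w}\sub\Cantor$.
Cover the line $\Cantor\times\{d_n\}$ by a finite family $\cF_n\sub\cU_n$, and put $U:=\bigcup_n\bigcup\cF_n$.
The compact set $\rho[(\Sq)\sm U]$ contains no $d_n$, so it is nowhere dense.
By (b$'$) we have $|X\sm U|<\fc=\fd$, and thus $X\sm U$ is Menger.
Adding finitely many members of $\cU_n$ to each $\cF_n$, we cover $X\sm U$ as well.
\end{proof}

\section{Comments and open problems}

\subsection{Starting from a Sierpi\'nski set}
In~\cite{mpz}, the conclusion of Theorem~\ref{thm:main} is derived from a weaker assumption: some set $S\sub\Cantor$ of size $\fc$ meets every null set in fewer than $\fb$ points.
A small change in Lemma~\ref{lem:choice} covers this case too, still without a partition.

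Let $T:=S\oplus\Fin$.
If $N$ is null, then $T\cap N\sub(S\cap(N\oplus\Fin))\oplus\Fin$, so $|T\cap N|<\fb$.
If $A$ is a Borel set of positive measure, then $S\cap(A\oplus\Fin)$ has size $\fc$ and is contained in $(T\cap A)\oplus\Fin$, so $|T\cap A|=\fc$.
We can therefore pick, this time recursively, points $p_\alpha\in B_\alpha$ whose second coordinates are distinct elements of $T$.
The resulting set satisfies (a) and the assumption of Lemma~\ref{lem:sep}, and the proof of Theorem~\ref{thm:main} uses nothing else.

\subsection{The role of measure}
By~\cite[Remark~2.2]{swz}, the equality $\fb=\fc$ alone does not imply the conclusion of Theorem~\ref{thm:main}.
Our proof of Lemma~\ref{lem:sep} needs every null set to lie in a null $G_\delta$-set, and the category analogue of this is false.
We do not know the answer to the following question.

\begin{prob}
Does the conclusion of Theorem~\ref{thm:main} follow from $\cov(\cM)=\fb=\fc$?
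\end{prob}

\end{document}
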